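\documentclass[a4paper]{amsart}

\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\BiCu}{\mathrm{BiCu}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\CatQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\ihom}[1]{\llbracket #1 \rrbracket}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\freeVar}{\_\,}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Abstract bivariant Cuntz semigroups without paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

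\begin{abstract}
We give a short, self-contained proof of the theorem of Antoine, Perera and Thiel that the category $\Cu$ is closed symmetric monoidal.
The internal-hom is obtained as the largest family of lower sets of generalized $\Cu$-morphisms in which every member is approximated by members of the family.
Its order is inclusion and its suprema are unions.

The same lemmas also produce the tensor product.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup, which goes back to \cite{Cun78}, records how the positive elements of a $C^*$-algebra compare to each other.
Coward, Elliott and Ivanescu \cite{CEI08} isolated its basic order-theoretic properties in four axioms, (O1)--(O4), which define the category $\Cu$ of \emph{abstract Cuntz semigroups}, or \emph{$\Cu$-semigroups}.

Antoine, Perera and Thiel equipped $\Cu$ with a symmetric monoidal structure in \cite{APT18}, and they proved in \cite[Theorems~5.10 and~5.11]{APT20a} that this structure is closed.
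That is, for all $\Cu$-semigroups $T$ and $P$ there is a $\Cu$-semigroup $\ihom{T,P}$ with natural isomorphisms of positively ordered monoids
\[
\Cu\big(S,\ihom{T,P}\big)\cong\BiCu\big(S\times T,P\big)\cong\Cu\big(S\otimes T,P\big).
\]
The purpose of this paper is to give a simpler proof of this result;
see Theorems~\ref{thm:adjoint} and~\ref{thm:closed}.

We keep the starting point of \cite{APT20a}.
A bimorphism $S\times T\to P$ is the same as a morphism from $S$ to the monoid $M=\Cu[T,P]$ of generalized $\Cu$-morphisms, equipped with an auxiliary relation $\prec$.
The difficulty is to replace $M$, in a universal way, by a monoid that satisfies the approximation axiom (O2).
In \cite{APT20a} this is done with equivalence classes of $\prec$-increasing paths indexed by $\mathbb{Q}\cap(0,1)$.
Suprema are built by reparametrizing and concatenating paths, and (O2) is verified with cut-downs of paths.
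The universal property then uses that the construction is functorial, and that every element of a $\Cu$-semigroup is the endpoint of a path, which is shown by dyadic refinement and Cantor's theorem on dense orders.
The later accounts known to us, \cite{APT20b} and \cite{GP26}, also rest on paths.

Our approach is to make (O2) the definition.
We work with the lower subsets of~$M$, which inherit an auxiliary relation $\sqsubset$.
Call a family of lower sets \emph{round} if each of its members is the union of a $\sqsubset$-increasing sequence of members.
The union $\kappa(M)$ of all round families is the largest round family, and we put
\[
\ihom{T,P}:=\kappa\big(\Cu[T,P]\big).
\]
Maximality now does most of the work.
Adjoining sums or increasing unions to a round family leaves it round, so $\kappa(M)$ already contains them and is a $\Cu$-semigroup;
see Theorem~\ref{thm:kernel}.
A morphism $\varphi\colon S\to M$ is lifted by sending $s$ to the lower set generated by $\{\varphi(a):a\ll s\}$.
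These lower sets form a round family because $S$ satisfies (O2), so they belong to $\kappa(M)$;
see Lemma~\ref{lma:lift} and Theorem~\ref{thm:coreflection}.
In particular, we never have to determine which lower sets lie in $\kappa(M)$.
Densely ordered chains, equivalence classes, concatenation, cut-downs and the verification of functoriality all disappear.
The only recursion left is the choice of a cofinal sequence in a countable directed set.

For a reader who quotes the monoidal structure from \cite{APT18}, as \cite{APT20a} does, the proof ends in Section~\ref{sec:bivar}.
In Section~\ref{sec:monoidal} we derive that structure from the same lemmas, so that no result about $\Cu$ has to be quoted at all.

Our tools have precedents.
Completion by ideals, with the lifting formula and the supremum map used below, is classical in domain theory;
see \cite{Kei17}, and see \cite{ABP11} and \cite[Section~3.1]{APT18} for Cuntz semigroups.
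Those completions require the relation to interpolate, which is not assumed here.
Closest to Section~\ref{sec:kernel} is the work of Thiel and Vilalta \cite[Section~4]{TV21} on the lattice of sub-$\Cu$-semigroups of a given $\Cu$-semigroup.
They pass from a submonoid to the suprema of its $\ll$-increasing sequences and iterate transfinitely.
Our operation $\cX\mapsto\cX'$ and the diagonal argument in Lemma~\ref{lma:derived} are the analogues of theirs for~$\sqsubset$, and we replace the iteration by Tarski's description of a greatest fixed point \cite{Tar55}.
In the parallel theory of dualizable $\infty$-categories, internal homs are likewise found inside Ind-completions, by constructions of Clausen and Efimov that use rationally indexed diagrams;
see \cite[Section~4.2]{Ram24} and \cite{Efi25}.
The contribution of this paper is to obtain the internal-hom of $\Cu$ and its universal property directly from maximality.

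\section{Preliminaries}

In this section we fix terminology, which is that of \cite{APT20a} except for the convenient word `proper'.

\subsection{The categories \texorpdfstring{$\Cu$ and $\CatQ$}{Cu and Q}}

\begin{pgr}
A commutative monoid is \emph{positively ordered} if it carries a translation invariant partial order with least element $0$.
An \emph{additive auxiliary relation} on such a monoid is a relation $\prec$ that is contained in $\leq$ and satisfies $0\prec 0$ and
\[
a'\leq a\prec b\leq b' \ \Rightarrow\ a'\prec b',
\qquad
a\prec b,\ c\prec d \ \Rightarrow\ a+c\prec b+d.
\]
The \emph{way-below relation} $a\ll b$ means that every increasing sequence having a supremum $\geq b$ has a term $\geq a$.
\end{pgr}

\begin{dfn}
A \emph{$\Cu$-semigroup} is a positively ordered monoid in which:
\begin{itemize}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] each element is the supremum of a $\ll$-increasing sequence;
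\item[(O3)] $a\ll b$ and $c\ll d$ imply $a+c\ll b+d$;
\item[(O4)] $\sup_n(a_n+b_n)=\sup_n a_n+\sup_n b_n$ for increasing sequences $(a_n)_n$, $(b_n)_n$.
\end{itemize}
A \emph{$\CatQ$-semigroup} is a positively ordered monoid with (O1) and (O4) on which an additive auxiliary relation has been specified.
Every $\Cu$-semigroup is regarded as a $\CatQ$-semigroup by means of $\ll$.
\end{dfn}

\begin{pgr}
Let $s$ be an element of a $\Cu$-semigroup.
We call a $\ll$-increasing sequence $(s_k)_k$ with supremum $s$ an \emph{approximating sequence} for $s$.
Each $s_k$ is way-below $s$, and each $a\ll s$ lies below some $s_k$.
For every increasing sequence $(c_n)_n$ we have
\begin{equation}
\label{eq:waybelow}
a\ll\sup_n c_n \quad\Rightarrow\quad a\ll c_n \text{ for some } n.
\end{equation}
Indeed, if $(s_k)_k$ approximates $\sup_n c_n$, then $a\leq s_k\ll s_{k+1}\leq c_n$ for suitable $k$ and~$n$.

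Using approximating sequences in each coordinate, one sees that a finite product of $\Cu$-semigroups is a $\Cu$-semigroup, with suprema and $\ll$ given coordinatewise.
\end{pgr}

\begin{dfn}
We call a map between $\CatQ$-semigroups \emph{proper} if it preserves the order, suprema of increasing sequences, and the auxiliary relation.
A \emph{$\CatQ$-morphism} is a proper monoid morphism;
between $\Cu$-semigroups it is called a \emph{$\Cu$-morphism}.
For $\Cu$-semigroups $S$, $T$ and $P$, a \emph{$\Cu$-bimorphism} is a proper map $S\times T\to P$ that is a monoid morphism in each variable.

The sets of these maps are written $\CatQ(\freeVar,\freeVar)$, $\Cu(\freeVar,\freeVar)$ and $\BiCu(S\times T,P)$.
They are positively ordered monoids under the pointwise structure.
\end{dfn}

\subsection{Tensor products}

The next result specifies the monoidal structure in question.
It is not used before Theorem~\ref{thm:adjoint}, and we reprove it in Section~\ref{sec:monoidal}.

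\begin{thm}[{\cite[Theorem~6.3.3 and 6.3.7]{APT18}}]
\label{thm:tensor}
For all $\Cu$-semigroups $S$ and $T$ there are a $\Cu$-semigroup $S\otimes T$ and a $\Cu$-bimorphism $\omega\colon S\times T\to S\otimes T$ such that $\beta\mapsto\beta\circ\omega$ is an isomorphism of positively ordered monoids
\[
\Cu(S\otimes T,P)\cong\BiCu(S\times T,P)
\]
for each $\Cu$-semigroup $P$.
This makes $\Cu$ a symmetric monoidal category with unit $\NNbar=\{0,1,2,\ldots,\infty\}$.
\end{thm}

\section{The kernel construction}
\label{sec:kernel}

In this section we associate a $\Cu$-semigroup to any positively ordered monoid $M$ with an additive auxiliary relation $\prec$.
We fix such an $M$.

\begin{pgr}
For $A\subseteq M$, let $\down A$ be the set of elements that lie below some element of $A$, and write $\down a$ for $\down\{a\}$.
Let $L(M)$ be the set of nonempty $I\subseteq M$ with $I=\down I$.
Ordered by inclusion, and with
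\[
I+J:=\down\{a+b : a\in I,\ b\in J\},
\]
this is a positively ordered monoid with zero $\{0\}$, and $\down a+\down b=\down(a+b)$.
The supremum of an increasing sequence is its union, so (O1) and (O4) hold.
We define
\[
I\sqsubset J \quad:\Leftrightarrow\quad \text{there are } a\prec b \text{ in } M \text{ with } I\subseteq\down a \text{ and } b\in J.
\]
This is an additive auxiliary relation on $L(M)$, since the witnesses $a$ and $b$ can be added.
As the condition on $J$ involves a single element, we have
\begin{equation}
\label{eq:compact}
I\sqsubset\bigcup_n J_n \quad\Rightarrow\quad I\sqsubset J_n \text{ for some } n.
\end{equation}
\end{pgr}

\begin{dfn}
For a family $\cX\subseteq L(M)$, we set
\[
\cX':=\Big\{\bigcup_n I_n \ :\ I_1\sqsubset I_2\sqsubset\cdots \text{ with all } I_n\in\cX\Big\}.
\]
We say that $\cX$ is \emph{round} if $\cX\subseteq\cX'$.
The \emph{kernel} $\kappa(M)$ is the union of all round families.
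\end{dfn}

\begin{pgr}
\label{pgr:sums}
The termwise sum of two $\sqsubset$-increasing sequences is $\sqsubset$-increasing, and its union is the sum of the two unions.
Also, $\{0\}\sqsubset\{0\}$.
Hence $\cX'$ is a submonoid whenever $\cX$ is, and the submonoid generated by a round family is round.
\end{pgr}

\begin{lma}
\label{lma:derived}
Let $\cX$ be a round submonoid of $L(M)$.
Then $\cX'$ is a $\Cu$-semigroup in which suprema of increasing sequences are unions, and in which $\ll$ agrees with $\sqsubset$.
\end{lma}
\begin{proof}
Let $(J_n)_n$ be an increasing sequence in $\cX'$.
Write $J_n$ as the union of a $\sqsubset$-increasing sequence $(I_{n,k})_k$ in $\cX$, and let $\cD$ be the countable family of all $I_{n,k}$.
Given $A,B\in\cD$, we have $A,B\sqsubset J_n$ for large $n$, and then $A,B\sqsubset I_{n,k}$ for large $k$, by~\eqref{eq:compact}.
We can therefore enumerate $\cD$ as $A_1,A_2,\ldots$, put $B_1:=A_1$, and successively choose $B_{j+1}\in\cD$ with $A_j,B_j\sqsubset B_{j+1}$.
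Then $\bigcup_n J_n=\bigcup_j B_j$ belongs to $\cX'$.
Thus, the submonoid $\cX'$ inherits (O1) and (O4) from $L(M)$.

By~\eqref{eq:compact}, $I\sqsubset J$ implies $I\ll J$ in $\cX'$.
Since $\cX\subseteq\cX'$, every $J\in\cX'$ is the union of a $\sqsubset$-increasing sequence $(J_n)_n$ in $\cX'$, which gives (O2).
Conversely, if $I\ll J$, then $I\subseteq J_n\sqsubset J$ for some $n$.
So $\ll$ agrees with the additive relation $\sqsubset$, which gives~(O3).
\end{proof}

\begin{thm}
\label{thm:kernel}
The kernel $\kappa(M)$ is a submonoid of $L(M)$ with $\kappa(M)=\kappa(M)'$.
Thus, it is a $\Cu$-semigroup in which suprema of increasing sequences are unions, and in which $\ll$ agrees with $\sqsubset$.
\end{thm}
\begin{proof}
Note that $\cX\subseteq\cY$ implies $\cX'\subseteq\cY'$.
It follows first that $\kappa(M)$ is round, and then that $\kappa(M)'$ is round.
By Paragraph~\ref{pgr:sums}, so is the submonoid generated by $\kappa(M)$.
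These two families contain $\kappa(M)$, and hence equal it by maximality.
Now apply Lemma~\ref{lma:derived}.
\end{proof}

\section{The universal property}
\label{sec:universal}

In this section we construct maps out of and into the kernel, and deduce that $\kappa$ is a coreflection from $\CatQ$ to $\Cu$.
We keep $M$ as in Section~\ref{sec:kernel}.

\begin{lma}
\label{lma:sup}
Let $\cX$ be a round submonoid of $L(M)$, let $N$ be a $\CatQ$-semigroup, and let $f\colon M\to N$ be a monoid morphism that preserves $\leq$ and $\prec$.
Then $I\mapsto\sup f(I)$ is a well-defined $\CatQ$-morphism $\cX'\to N$.

In particular, if $M$ is a $\CatQ$-semigroup, then $\sigma(I):=\sup I$ defines a $\CatQ$-morphism $\sigma\colon\kappa(M)\to M$.
\end{lma}
\begin{proof}
If $I$ is the union of $I_1\sqsubset I_2\sqsubset\cdots$, choose $a_n$ with $I_n\subseteq\down a_n\subseteq I_{n+1}$.
Then $(a_n)_n$ is increasing and cofinal in $I$, so $\sup f(I)$ exists and equals $\sup_n f(a_n)$.
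If $(b_n)_n$ is such a sequence for $J$, then $(a_n+b_n)_n$ is cofinal in $I+J$, and additivity follows from (O4) in $N$.
The map clearly preserves zero and order, and it takes increasing unions to suprema.
Finally, if $a\prec b$ witness $I\sqsubset J$, then $\sup f(I)\leq f(a)\prec f(b)\leq\sup f(J)$.
\end{proof}

\begin{lma}
\label{lma:lift}
Let $S$ be a $\Cu$-semigroup, and let $\varphi\colon S\to M$ be an order-preserving map that takes $\ll$ to $\prec$.
Then the lower sets
\[
\hat\varphi(s):=\down\{\varphi(a) : a\ll s\},
\]
for $s\in S$, form a round family, and $\hat\varphi\colon S\to\kappa(M)$ is proper.
If $\varphi$ is a monoid morphism, then so is $\hat\varphi$.
\end{lma}
\begin{proof}
The map $\hat\varphi\colon S\to L(M)$ preserves order, and by~\eqref{eq:waybelow} it takes suprema of increasing sequences to unions.
Let $(s_n)_n$ be an approximating sequence for $s$.
If $r\ll s$, then $r\ll s_n$ for some $n$.
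We get $\hat\varphi(r)\subseteq\down\varphi(r)$ and $\varphi(r)\prec\varphi(s_n)\in\hat\varphi(s)$, whence $\hat\varphi(r)\sqsubset\hat\varphi(s)$.
It follows that $\hat\varphi(s)$ is the union of the $\sqsubset$-increasing sequence $(\hat\varphi(s_n))_n$.
Thus $\hat\varphi(S)$ is round, and therefore contained in $\kappa(M)$.
By Theorem~\ref{thm:kernel}, we have shown that $\hat\varphi$ is proper.

Since $(s_n)_n$ is cofinal among the elements way-below $s$, we have
\begin{equation}
\label{eq:lift}
\hat\varphi(s)=\bigcup_n\down\varphi(s_n).
\end{equation}
If $(t_n)_n$ approximates $t$, then $(s_n+t_n)_n$ approximates $s+t$, by (O3) and (O4).
For a monoid morphism $\varphi$ we obtain $\hat\varphi(0)=\{0\}$ and
\[
\hat\varphi(s+t)=\bigcup_n\big(\down\varphi(s_n)+\down\varphi(t_n)\big)=\hat\varphi(s)+\hat\varphi(t).\qedhere
\]
\end{proof}

The following result contains \cite[Theorem~4.12]{APT20a}.

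\begin{thm}
\label{thm:coreflection}
Let $M$ be a $\CatQ$-semigroup, and let $S$ be a $\Cu$-semigroup.
Then $\alpha\mapsto\sigma\circ\alpha$ is a bijection from the proper maps $S\to\kappa(M)$ to the proper maps $S\to M$, with inverse $\varphi\mapsto\hat\varphi$.
It restricts to an isomorphism of positively ordered monoids
\[
\Cu\big(S,\kappa(M)\big)\cong\CatQ(S,M).
\]
\end{thm}
\begin{proof}
Let $(s_n)_n$ be an approximating sequence for $s\in S$.
If $\varphi\colon S\to M$ is proper, then~\eqref{eq:lift} gives $\sigma(\hat\varphi(s))=\sup_n\varphi(s_n)=\varphi(s)$.

Conversely, let $\alpha\colon S\to\kappa(M)$ be proper, and set $\varphi:=\sigma\circ\alpha$.
If $I\sqsubset J$ in $\kappa(M)$, then $J$ contains an upper bound of $I$, and so $I\subseteq\down\sigma(I)\subseteq J$.
In particular,
\[
\alpha(s_n)\subseteq\down\varphi(s_n)\subseteq\alpha(s_{n+1}).
\]
Taking the union over $n$ yields $\alpha(s)=\hat\varphi(s)$.

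Both assignments preserve the pointwise order, and they take monoid morphisms to monoid morphisms by Lemmas~\ref{lma:sup} and~\ref{lma:lift}.
The first preserves sums and zero because $\sigma$ does.
\end{proof}

\section{Abstract bivariant Cuntz semigroups}
\label{sec:bivar}

In this section we apply Theorem~\ref{thm:coreflection} to a monoid of maps and conclude that $\Cu$ is closed.
This reduction is the one of \cite{APT20a}.

\subsection{Construction of the internal-hom}

\begin{pgr}
Let $T$ and $P$ be $\Cu$-semigroups.
Let $\Cu[T,P]$ be the set of \emph{generalized $\Cu$-morphisms}, that is, of monoid morphisms $T\to P$ preserving order and suprema of increasing sequences.
By (O4) in $P$, and since suprema commute with each other, this set is closed under pointwise sums and under pointwise suprema of increasing sequences.
It is thus a positively ordered monoid with (O1) and (O4).
Define
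\[
f\prec g \quad:\Leftrightarrow\quad f(t')\ll g(t) \text{ whenever } t'\ll t.
\]
If $f\prec g$ and $(t_n)_n$ approximates $t$, then $f(t)=\sup_n f(t_n)\leq g(t)$.
The other properties of an additive auxiliary relation pass directly from $\ll$ to $\prec$.
Hence $\Cu[T,P]$ is a $\CatQ$-semigroup.
\end{pgr}

\begin{lma}
\label{lma:curry}
Let $S$, $T$ and $P$ be $\Cu$-semigroups.
The formula $\varphi(s)(t)=\psi(s,t)$ identifies the proper maps $\varphi\colon S\to\Cu[T,P]$ with the proper maps $\psi\colon S\times T\to P$ that are monoid morphisms in the second variable.
It restricts to an isomorphism of positively ordered monoids $\CatQ(S,\Cu[T,P])\cong\BiCu(S\times T,P)$.
\end{lma}
\begin{proof}
A map $\psi$ preserves order if and only if it does so in each variable.
In that case $\sup_n\psi(s_n,t_n)=\sup_n\sup_m\psi(s_n,t_m)$ for increasing sequences, so $\psi$ preserves their suprema if and only if it does so in each variable.
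For both $\varphi$ and $\psi$, preserving the auxiliary relation means that $\psi(s',t')\ll\psi(s,t)$ whenever $s'\ll s$ and $t'\ll t$.
Lastly, $\varphi$ is a monoid morphism exactly when $\psi$ is one in the first variable, and order and addition are pointwise on both sides.
\end{proof}

\begin{dfn}
The \emph{internal-hom} of $\Cu$-semigroups $T$ and $P$ is the $\Cu$-semigroup
\[
\ihom{T,P}:=\kappa\big(\Cu[T,P]\big).
\]
The \emph{evaluation map} $\ev\colon\ihom{T,P}\times T\to P$ is given by $\ev(I,t):=\sigma(I)(t)$.
\end{dfn}

\begin{thm}
\label{thm:adjoint}
There are isomorphisms of positively ordered monoids
\[
\Cu\big(S,\ihom{T,P}\big)\cong\BiCu\big(S\times T,P\big)\cong\Cu\big(S\otimes T,P\big),
\]
natural in the $\Cu$-semigroups $S$, $T$ and $P$.
The first one sends $\alpha$ to $\ev\circ(\alpha\times\id_T)$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:coreflection} and Lemma~\ref{lma:curry} give the first isomorphism, and Theorem~\ref{thm:tensor} gives the second.
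Their formulas show that they are natural in $S$.
So $\ihom{T,P}$ represents the functor $\BiCu(\freeVar\times T,P)\cong\Cu(\freeVar\otimes T,P)$.
By the Yoneda lemma, there is exactly one way to make $\ihom{\freeVar,\freeVar}$ a bifunctor, contravariant in the first variable, such that the isomorphisms are also natural in $T$ and $P$;
see \cite[Sections~IV.1 and~IV.7]{Mac71}.
\end{proof}

Thus $\ihom{T,\freeVar}$ is right adjoint to $\freeVar\otimes T$ for every $T$, and we have proved:

\begin{thm}
\label{thm:closed}
The symmetric monoidal category $\Cu$ is closed.
\end{thm}

\subsection{Comparison and an example}

\begin{rmk}
Representing objects are unique, so our $\ihom{T,P}$ is naturally isomorphic to that of \cite{APT20a}, with $\sigma$ corresponding to the endpoint map.
The computations in that paper, and its results on order-zero maps, therefore apply without change.
\end{rmk}

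\begin{exa}
Let $T=P=[0,\infty]$.
The generalized $\Cu$-morphisms are the multiplications by constants $c\in[0,\infty]$, and $c\prec d$ holds exactly when $c\leq d$ and $c<\infty$;
see the proof of \cite[Proposition~5.14]{APT20a}.
For finite $c$ we have $[0,c]\sqsubset[0,c]$, so $[0,c]$ lies in the kernel.
Taking increasing unions, so does $[0,c)$ for $0<c\leq\infty$.
The only remaining lower set is $[0,\infty]$, which is excluded because $I\sqsubset J$ forces $\infty\notin I$.
We recover the description $\ihom{T,P}\cong[0,\infty)\sqcup(0,\infty]$ from \cite{APT20a}.
\end{exa}

\section{Application to tensor products}
\label{sec:monoidal}

In this section we prove Theorem~\ref{thm:tensor}, using only Sections~\ref{sec:kernel} and~\ref{sec:universal} and Lemma~\ref{lma:curry}.
The internal-hom came from the largest round submonoid;
the tensor product comes from the one generated by the simple tensors.

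For $\Cu$-semigroups $S_1,\ldots,S_m$ and $P$, with $m\geq1$, let $\Mult(S_1,\ldots,S_m;P)$ be the set of \emph{multimorphisms}, that is, of proper maps $S_1\times\cdots\times S_m\to P$ that are monoid morphisms in each variable.

\begin{lma}
\label{lma:multi}
In Lemma~\ref{lma:lift}, suppose that $S=S_1\times\cdots\times S_m$ and that $\varphi$ is a monoid morphism in each variable.
Then so is $\hat\varphi$.
Consequently, $\alpha\mapsto\ev\circ(\alpha\times\id_T)$ is a bijection
\begin{equation}
\label{eq:multi}
\Mult\big(S_1,\ldots,S_m;\ihom{T,P}\big)\cong\Mult\big(S_1,\ldots,S_m,T;P\big).
\end{equation}
\end{lma}
\begin{proof}
By symmetry it suffices to treat the first variable.
Let $(s_n)_n$ and $(t_n)_n$ approximate $s,t\in S_1$, and let $(r_n)_n$ approximate $r\in S_2\times\cdots\times S_m$.
By~\eqref{eq:lift}, we have $\hat\varphi(0,r)=\{0\}$ and
\[
\hat\varphi(s+t,r)=\bigcup_n\big(\down\varphi(s_n,r_n)+\down\varphi(t_n,r_n)\big)=\hat\varphi(s,r)+\hat\varphi(t,r).
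\]
Since $\sigma$ is a monoid morphism, it follows that the bijections of Theorem~\ref{thm:coreflection} and Lemma~\ref{lma:curry} restrict to give~\eqref{eq:multi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
\emph{Existence.}
Let $F$ be the free commutative monoid on the set $S\times T$.
Each $\Cu$-bimorphism $\psi$ from $S\times T$ to any $\Cu$-semigroup extends to a monoid morphism $\psi_F$ on $F$.
For $x,y\in F$, write $x\leq y$ if $\psi_F(x)\leq\psi_F(y)$ for all~$\psi$, and $x\prec y$ if $\psi_F(x)\ll\psi_F(y)$ for all $\psi$.
Identifying $x$ and $y$ when $x\leq y\leq x$, we get a positively ordered monoid $M$ with an additive auxiliary relation $\prec$.
The canonical map $\varphi\colon S\times T\to M$ preserves order, takes $\ll$ to $\prec$, and is a monoid morphism in each variable, because every $\psi$ has these properties.

Set $\omega:=\hat\varphi$ and $s\otimes t:=\omega(s,t)$.
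By Lemma~\ref{lma:lift} and Paragraph~\ref{pgr:sums}, these \emph{simple tensors} generate a round submonoid $\cX$ of $L(M)$.
By Lemma~\ref{lma:derived}, $S\otimes T:=\cX'$ is a $\Cu$-semigroup, with the same suprema and way-below relation as in $\kappa(M)$.
So $\omega\colon S\times T\to S\otimes T$ is a $\Cu$-bimorphism, by Lemmas~\ref{lma:lift} and~\ref{lma:multi}.

Given $\psi\in\BiCu(S\times T,P)$, let $f\colon M\to P$ be induced by $\psi_F$.
By Lemma~\ref{lma:sup}, $\beta(I):=\sup f(I)$ defines a $\Cu$-morphism $S\otimes T\to P$.
For approximating sequences of $s$ and $t$, formula~\eqref{eq:lift} gives $\beta(s\otimes t)=\sup_n\psi(s_n,t_n)=\psi(s,t)$.
Further, every element of $S\otimes T$ is the supremum of an increasing sequence of finite sums of simple tensors.
Hence $\Cu$-morphisms satisfy $\beta_1\leq\beta_2$ if and only if $\beta_1\circ\omega\leq\beta_2\circ\omega$.
The monoid morphism $\beta\mapsto\beta\circ\omega$ is therefore an order-isomorphism.

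\emph{Associativity and symmetry.}
We claim that precomposition with $\omega\times\id$ is a bijection
\[
\Mult(S\otimes T,R_1,\ldots,R_m;P)\to\Mult(S,T,R_1,\ldots,R_m;P).
\]
For $m=0$ this was just shown.
For $m\geq1$, the bijection~\eqref{eq:multi} identifies this map with the one for $R_1,\ldots,R_{m-1}$ and target $\ihom{R_m,P}$, so the claim follows by induction.
After permuting the variables, it holds with $S\otimes T$ in any position.
Applying it repeatedly, we see that for every bracketing of $S_1\otimes\cdots\otimes S_m$, restriction to simple tensors identifies the $\Cu$-morphisms into $P$ with $\Mult(S_1,\ldots,S_m;P)$.
Thus, rebracketing and flipping simple tensors define isomorphisms $(S\otimes T)\otimes R\cong S\otimes(T\otimes R)$ and $S\otimes T\cong T\otimes S$.
Likewise, $s\otimes t\mapsto\alpha(s)\otimes\beta(t)$ defines the tensor product of $\Cu$-morphisms $\alpha$ and $\beta$.

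\emph{Unit.}
Consider $\mu\colon\NNbar\times S\to S$, $\mu(k,s):=ks$, where $\infty s:=\sup_n ns$.
It preserves order and suprema of increasing sequences, and it is a monoid morphism in each variable by (O4).
If $k'\ll k$ and $s'\ll s$, then $k'$ is finite, so $k's'\ll k's\leq ks$ by~(O3).
Thus $\mu$ is a $\Cu$-bimorphism.
For any $\psi\in\BiCu(\NNbar\times S,P)$, the map $\psi(1,\freeVar)$ is a $\Cu$-morphism since $1\ll1$, and $\psi(k,s)=k\psi(1,s)=\psi(1,ks)$.
So $\psi$ factors through $\mu$, and uniquely so because $\mu$ is surjective.
Hence $k\otimes s\mapsto ks$ defines an isomorphism $\NNbar\otimes S\cong S$, and symmetrically $S\otimes\NNbar\cong S$.

\emph{Coherence.}
Functoriality of $\otimes$, naturality of the above isomorphisms, and the coherence axioms are equalities between $\Cu$-morphisms defined on iterated tensor products, so it suffices to check them on simple tensors.
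There the triangle axiom reads $(ks)\otimes t=s\otimes(kt)$, and both sides equal $k(s\otimes t)$.
In each of the other equalities, the two sides are the same expression.
\end{proof}

\end{document}
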